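\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Hilbert cubes, arithmetic progressions, and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11B25, 11P70}
\keywords{Hilbert cube, subset sum, arithmetic progression, sumset}

\begin{document}

\begin{abstract}
Croot, Mao, and Yip bounded the dimension of a Hilbert cube in an arbitrary set of positive integers in terms of the arithmetic progressions and the sumsets that the set contains. Their proof relies on the inverse Littlewood--Offord theorem of Nguyen and Vu and on two theorems of Szemer\'edi and Vu. In this paper, we give a short self-contained proof that uses only a greedy selection and the pigeonhole principle. For cubes with distinct generators, it also improves the power saving to an asymptotically optimal one.
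\end{abstract}

\maketitle

\section{Introduction}

For a finite multiset $A$ of positive integers, let $\Sigma(A)$ be the set of sums of its submultisets, and let $\Sigma^*(A)=\Sigma(A)\setminus\{0\}$. A translate $a_0+\Sigma(A)$ is a \emph{Hilbert cube} of dimension $|A|$, where elements are counted with multiplicity.

How large can the dimension of a Hilbert cube inside a given set $S\cap[N]$ be? An arithmetic progression is a cube with equal generators, so the length $G(N)$ of a longest progression in $S\cap[N]$ is a natural benchmark. Dietmann and Elsholtz \cite{DE15} proved that the dimension is $O(G(N)\log N)$; see also Schoen \cite{S11}. Croot, Mao, and Yip \cite{CMY} recently showed that the logarithm can be removed when $S$ contains no large sumsets, and they applied their bounds to perfect powers and smooth numbers. Our purpose is to give a simple proof of their main theorem.

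\subsection{The main theorem}
We prove the general form \cite[Theorem 3.1]{CMY} of their result, in the following slightly stronger version.

\begin{thm}\label{main}
Let $S\subseteq\N$, let $k\geq2$, $a_0\geq0$ and $N\geq1$ be integers, and let $f\geq2$ and $g\geq1$ be real numbers with the following properties.
\begin{enumerate}[(1)]
\item If $B_1,\ldots,B_k\subseteq[N]$ and $a_0+\sum_{i\in I}B_i\subseteq S$ for every nonempty $I\subseteq[k]$, then some $B_i$ has at most $f$ elements.
\item Every arithmetic progression in $S\cap[a_0,a_0+N]$ has length at most $g$.
\end{enumerate}
Let $A$ be a multiset of positive integers with $a_0+\Sigma^*(A)\subseteq S\cap[a_0,a_0+N]$, and let $\eps>0$. Then:
\begin{enumerate}[(a)]
\item $|A|\ll kg\log f$.
\item $|A|\ll_\eps k\max\{f^\eps,g\}$.
\item If $A$ is a set, then $|A|\ll_\eps k\max\{f^\eps,g^{1-\delta}\}$, where $\delta=1/(\lceil1/\eps\rceil+2)$.
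\end{enumerate}
\end{thm}

The formulation in terms of $G(N)$, which corresponds to \cite[Theorem 1.2]{CMY}, is Corollary~\ref{cor:FG} below. That formulation needs a small correction when $a_0>0$; see Remark~\ref{rem:shift}.

\begin{rem}
Theorem~\ref{main} differs from \cite[Theorem 3.1]{CMY} in two respects.
\begin{enumerate}[(1)]
\item In (b) and (c), the dependence on $k$ is linear, and we do not assume that $f\to\infty$ with $N$.
\item The saving in \cite{CMY} is $\delta=1/(\lfloor6k/\eps\rfloor-1)!$. Ours is larger for all $\eps<1$, and it is asymptotically optimal as $\eps\to0$ by Remark~\ref{rem:sharp}. For $\eps\geq1$ the value of $\delta$ is immaterial: Lemma~\ref{lem:split} and the trivial inequality $|B|<|\Sigma(B)|$ give $|A|<k(f+1)$.
\end{enumerate}
\end{rem}

\subsection{Comparison with earlier work}
The proof of (b) and (c) in \cite{CMY} first places half of $A$ in a generalized arithmetic progression, by the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV11}. It then passes through a Freiman isomorphism and applies the theorems of Szemer\'edi and Vu \cite[Theorem 7.1 and Corollary 5.2]{SV06}. If the resulting progression collapses, the rank is lowered using \cite[Theorem 3.40]{TV06} and the argument is repeated. Related structure theorems for subset sums are due to Conlon--Fox--Pham \cite{CFP} and Carpenter--Defant--Kravitz \cite{CDK}.

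We use none of these results. They are replaced by Lemma~\ref{lem:box}, which follows from the pigeonhole principle. That lemma is a weak relative of the theorems on iterated sumsets in \cite{SV06}, which also exploit the principle that relations among the generators of a generalized progression lead to longer progressions.

Several of our other ingredients are familiar. The one-step growth estimate in Lemma~\ref{lem:greedy} is the one behind the cube lemma of \cite{DE15,S11}, and growing a set of subset sums greedily goes back to Erd\H os and Heilbronn \cite{EH64}. In particular, our proof of (a) is essentially the one in \cite{CMY}. Expressing many elements through a few, by relations with small coefficients, is a theme of Tao and Vu \cite{TV09}. The averaging step in Lemma~\ref{lem:box} is a standard leave-one-out count, used for example by Kane, Lovett, Moran, and Zhang \cite{KLMZ}. Finally, Proposition~\ref{prop:multi} slices a multiset by multiplicity, as is done in \cite[Sections 4 and 5]{CMY} for problems in finite groups.

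\medskip

\textbf{Notation.} We write $[N]=\{1,\ldots,N\}$. Arithmetic progressions have nonzero difference, and their length is their number of terms. For a finite set $X\subseteq\Z$, let $\ell(X)$ be the length of a longest arithmetic progression in $X$. The symbol $\|\cdot\|$ denotes the maximum norm. The constant implied by $\ll$ depends only on the parameters in the subscript.

\textbf{Organization of the paper.} Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. In Section~\ref{sec:remarks}, we deduce the version for $S\cap[N]$ and give two examples.

\section{Arithmetic progressions in subset sums}\label{sec:proof}

\subsection{Proof of Theorem~\ref{main}(a)}
The set $S$ enters only through the following observation.

\begin{lem}\label{lem:split}
In the setting of Theorem~\ref{main}, there is a submultiset $B$ of $A$ with
\[
|A|<k(|B|+1),\qquad |\Sigma(B)|\leq f+1,\qquad \ell(\Sigma(B))\leq g+1.
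\]
\end{lem}

\begin{proof}
If $|A|<k$, take $B$ to be empty. Otherwise, choose disjoint submultisets $A_1,\ldots,A_k$ of $A$, each of size $\lfloor|A|/k\rfloor$. Condition (1) applies to the sets $\Sigma^*(A_i)\subseteq[N]$, so $|\Sigma^*(A_i)|\leq f$ for some $i$. Take $B=A_i$. The last inequality follows from condition (2), since $0$ can only be an end term of a progression in $\Sigma(B)$.
\end{proof}

The next lemma says that if $B$ has few subset sums, then most of its elements are differences of long progressions of subset sums.

\begin{lem}\label{lem:greedy}
Let $B$ be a finite multiset of positive integers and let $L\in\N$. There is a submultiset $B'$ of $B$ with $|B'|\leq L\log_2|\Sigma(B)|$ such that, for every $b\in B\setminus B'$, the set $\Sigma(B')$ contains a progression of length $L+1$ and difference $b$.
\end{lem}

\begin{proof}
Start with $B'$ empty. As long as some $b\in B\setminus B'$ lacks the required progression, move it into $B'$. Just before such a move, $\Sigma(B')$ splits into maximal progressions of difference $b$, each of length at most $L$. Adding $b$ to their last terms produces at least $|\Sigma(B')|/L$ new sums. Each move therefore multiplies $|\Sigma(B')|$ by at least $1+1/L\geq2^{1/L}$, so there are at most $L\log_2|\Sigma(B)|$ moves.
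\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Take $B$ from Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:greedy} with $L=\ell(\Sigma(B))$. This choice forces $B'=B$. Hence $|B|\leq(g+1)\log_2(f+1)$, and so $|A|\ll kg\log f$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b) and (c)}
We proceed in three steps.
\begin{enumerate}[(1)]
\item In a small set, progressions with many different differences combine into a longer progression (Lemma~\ref{lem:box}).
\item If $B$ is a set, Lemma~\ref{lem:greedy} supplies these differences. This gives (c).
\item If $B$ is a multiset, the subset sums of its repeated elements supply them. This reduces (b) to the case of sets.
\end{enumerate}

\begin{lem}\label{lem:box}
Let $r,L,Q\in\N$, and let $X,D\subseteq\Z$ be finite sets with $|X|\leq L^{r+1}$ and $\ell(X)\leq LQ$. Suppose that for all $d_1,\ldots,d_{r+2}\in D$, not necessarily distinct, $X$ contains a translate of
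\[
P(d_1,\ldots,d_{r+2})=\bigg\{\sum_{i=1}^{r+2}x_id_i:\ x_i\in\Z,\ |x_i|\leq3L\bigg\}.
\]
Then $|D|\leq(r+1)(2Q)^r$.
\end{lem}

\begin{proof}
Suppose that $|D|>(r+1)(2Q)^r$. Say that a tuple $v\in D^r$ \emph{covers} an element $d\in D$ if
\begin{equation}\label{eq:cover}
qd=c\cdot v\qquad\text{for some }q\in[L]\text{ and }c\in\Z^r\text{ with }\|c\|\leq q.
\end{equation}

Consider any $(d_1,\ldots,d_{r+1})\in D^{r+1}$. The $(L+1)^{r+1}$ sums $\sum x_id_i$ with $0\leq x_i\leq L$ lie in a translate of $X$, so two of them coincide. Subtracting them gives a nontrivial relation $\sum y_id_i=0$ with $|y_i|\leq L$. An entry $d_i$ for which $|y_i|$ is largest is then covered by the tuple of the other $r$ entries. A pair $(v,d)$ arises in this way from at most $r+1$ tuples, so there are at least $|D|^{r+1}/(r+1)$ pairs in which $v$ covers $d$. Hence some $v\in D^r$ covers at least $|D|/(r+1)>(2Q)^r$ elements.

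Fix this $v$. For each element that it covers, choose a representation \eqref{eq:cover} and consider the point $c/q\in[-1,1]^r$. Divide $[-1,1]^r$ into $(2Q)^r$ cubes of side $1/Q$. Two of the points lie in the same cube, so we obtain distinct $d,d'\in D$ with representations
\[
qd=c\cdot v,\qquad q'd'=c'\cdot v,\qquad\text{where}\quad\Big\|\frac cq-\frac{c'}{q'}\Big\|\leq\frac1Q.
\]

Given an integer $0\leq j\leq LQ$, write $j=sq+t=s'q'+t'$ with $0\leq t<q$ and $0\leq t'<q'$. Then
\[
j(d-d')=(sc-s'c')\cdot v+td-t'd',
\]
and
\[
\|sc-s'c'\|=\Big\|j\Big(\frac cq-\frac{c'}{q'}\Big)-t\,\frac cq+t'\,\frac{c'}{q'}\Big\|\leq\frac jQ+t+t'\leq3L.
\]
Thus $j(d-d')\in P(v,d,d')$ for all $0\leq j\leq LQ$. Since $d\neq d'$, this gives $\ell(X)\geq LQ+1$, a contradiction.
\end{proof}

We first apply the lemma to sets.

\begin{prop}\label{prop:set}
Let $r\in\N$ and $h\geq2$. If $B$ is a finite set of positive integers with $|\Sigma(B)|\leq h^r$ and $\ell(\Sigma(B))\leq h$, then
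\[
|B|\ll_r h^{r/(r+1)}\log h\ll_r h^{1-1/(r+2)}.
\]
\end{prop}

\begin{proof}
Put $Q=\lceil h^{1/(r+1)}\rceil$ and $L=Q^r$, so that $h^r\leq L^{r+1}$ and $h\leq LQ$. Apply Lemma~\ref{lem:greedy}, with $6L$ in place of $L$, a total of $r+2$ times, each time to the elements of $B$ not yet selected. This yields disjoint subsets $B_1,\ldots,B_{r+2}$ of $B$, each of size at most $6Lr\log_2h$. Let $D$ be the set of remaining elements.

For every $d\in D$, each $\Sigma(B_i)$ contains a progression of length $6L+1$ and difference $d$. Since $\Sigma(B)\supseteq\Sigma(B_1)+\cdots+\Sigma(B_{r+2})$, Lemma~\ref{lem:box} applies with $X=\Sigma(B)$ and gives $|D|\leq(r+1)2^rL$. Therefore $|B|=|D|+\sum_i|B_i|\ll_r L\log h\ll_r h^{r/(r+1)}\log h$.
\end{proof}

A second application of the lemma handles multisets.

\begin{prop}\label{prop:multi}
Let $r\in\N$ and $h\geq2$. If $B$ is a finite multiset of positive integers with $|\Sigma(B)|\leq h^r$ and $\ell(\Sigma(B))\leq h$, then $|B|\ll_r h$.
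\end{prop}

\begin{proof}
Let $E_m$ be the set of integers that occur at least $m$ times in $B$. No multiplicity exceeds $\ell(\Sigma(B))$, so $|B|=\sum_{1\leq m\leq h}|E_m|$. Fix $m\leq h$ and put $Y=\Sigma(E_m)$. We claim that
\begin{equation}\label{eq:claim}
\ell(Y)\leq2h/m\qquad\text{and}\qquad|Y|\ll_r(h/m)^{R},\quad\text{where }R=r(r+1).
\end{equation}

Since $B$ contains $m$ disjoint copies of $E_m$, the $m$-fold sumset $Y+\cdots+Y$ lies in $\Sigma(B)$. Hence $m(\ell(Y)-1)\leq h$, which gives the first inequality. For the second, put $L=\lfloor m/(6r+12)\rfloor$ and distinguish two cases.

If $L<h^{r/(r+1)}$, then $m\ll_r h^{r/(r+1)}$, so that $|Y|\leq h^r\ll_r(h/m)^{R}$.

If $L\geq h^{r/(r+1)}$, then $|\Sigma(B)|\leq L^{r+1}$ and $L\gg_r m$. Let $d_1,\ldots,d_{r+2}\in Y$. As $0\in Y$ and $6L(r+2)\leq m$, the $m$-fold sumset of $Y$ contains every sum $\sum x_id_i$ with $0\leq x_i\leq6L$. These sums form a translate of $P(d_1,\ldots,d_{r+2})$. Lemma~\ref{lem:box}, with $X=\Sigma(B)$, $D=Y$ and $Q=\lceil h/L\rceil$, now gives $|Y|\ll_r(h/m)^r$. This proves \eqref{eq:claim}.

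By \eqref{eq:claim}, the set $E_m$ satisfies the hypotheses of Proposition~\ref{prop:set} with $(R,Ch/m)$ in place of $(r,h)$, for a suitable $C=C(r)\geq2$. Consequently,
\[
|B|=\sum_{1\leq m\leq h}|E_m|\ll_r\sum_{1\leq m\leq h}\Big(\frac hm\Big)^{1-1/(R+2)}\leq(R+2)h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) and (c)]
Take $B$ from Lemma~\ref{lem:split}, and put $r=\lceil1/\eps\rceil$ and $h=\max\{f^\eps,g\}+1$. Then $|\Sigma(B)|\leq f+1\leq h^r$ and $\ell(\Sigma(B))\leq h$. Proposition~\ref{prop:multi} gives $|A|\ll_\eps kh$, which is (b). If $A$ is a set, then so is $B$, and Proposition~\ref{prop:set} gives
\[
|A|\ll_\eps kh^{1-\delta}\ll k\max\{f^\eps,g^{1-\delta}\},
\]
which is (c).
\end{proof}

\section{Hilbert cubes in finite truncations}\label{sec:remarks}

Let $F_k(N)$ be the least integer $f\geq2$ for which condition (1) of Theorem~\ref{main} holds with $a_0=0$. This is the function in the statement of \cite[Theorem 1.2]{CMY}. Let $\widetilde F_k(N)$ be the least integer $f\geq2$ such that $\min_i|B_i|\leq f$ whenever $B_1,\ldots,B_k\subseteq[N]$ and $B_1+\cdots+B_k\subseteq S$. For $k=2$, this is the function described in the discussion preceding that theorem.

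\begin{cor}\label{cor:FG}
Let $S\subseteq\N$, let $k\geq2$ and $a_0\geq0$ be integers, and let $A$ be a nonempty multiset of positive integers with $a_0+\Sigma^*(A)\subseteq S\cap[N]$. Then conclusions (a)--(c) of Theorem~\ref{main} hold with $g=G(N)$ and $f=\widetilde F_k(N)$. If $a_0=0$, they also hold with $f=F_k(N)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the set $S\cap[N]$. Condition (2) holds with $g=G(N)$. If $B_1,\ldots,B_k$ are as in condition (1), then $a_0+B_1,B_2,\ldots,B_k$ are subsets of $[N]$ whose sum lies in $S$, so we may take $f=\widetilde F_k(N)$. When $a_0=0$, we may take $f=F_k(N)$ by definition.
\end{proof}

\begin{rem}\label{rem:shift}
As printed, \cite[Theorem 1.2]{CMY} uses $F_k(N)$ for every $a_0$. The following example shows that for $a_0>0$ one must either use $\widetilde F_k(N)$ or include the shift in condition (1). The statement proved in that paper, \cite[Theorem 3.1]{CMY}, includes the shift and is unaffected.

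Let $T$ be the set of nonnegative integers whose ternary digits are all $0$ or $1$. Let $U$ be the set of nonempty finite sums of distinct numbers $3^{2^j}$ with $j\geq0$, and put $S=(1+3T)\cup U$, where $3T=\{3t:t\in T\}$. Since $S\subseteq T$, we have $G(N)\leq2$. No element of $S$ is $2$ modulo $3$, so if $B_1$, $B_2$ and $B_1+B_2$ lie in $S$, then $B_1$ or $B_2$ lies in $U$. Hence $F_k(N)\leq\max\{2,|U\cap[N]|\}\ll\log N$ for $N\geq3$. Splitting the generators of $U$ into $k$ infinite groups shows that $F_k(N)\to\infty$. However, for $N=3^{n+1}$, the set $A=\{3,3^2,\ldots,3^n\}$ satisfies $1+\Sigma^*(A)\subseteq S\cap[N]$ and $|A|\gg\log N$. This violates all three bounds with $f=F_k(N)$ and $\eps=1/2$.
\end{rem}

We close by examining the exponent in Theorem~\ref{main}(c), using a construction of the type found in \cite{SV06}.

\begin{rem}\label{rem:sharp}
Fix $0<\eps<1/2$ and put $d=\lceil1/\eps\rceil-2$, so that $d\geq1$ and $\eps(d+1)<1$. For a large integer $m$, let $M=m^{d+1}$, $b=2M+1$, $N=b^d$ and $a_0=0$. Write the integers below $N$ with $d$ digits in base $b$. Let $A$ consist of those with all digits in $[m]$, and let $S$ consist of the positive ones with all digits at most $M$. Then $|A|=m^d$ and $\Sigma^*(A)\subseteq S$.

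Adding two elements of $S$ produces no carries, so each digit varies linearly along a progression in $S$. We may therefore take $g=M+1$, and trivially $f=(M+1)^d$. As $m\to\infty$, we have $f^\eps=o(|A|)$ and $|A|\gg g^{1-1/(d+1)}$. Thus Theorem~\ref{main}(c), which holds with $\delta=1/(\lceil1/\eps\rceil+2)$, fails for every $\delta>1/(\lceil1/\eps\rceil-1)$. In particular, when $\eps<1/3$, the improvement of $g^{1-\delta}$ to $\sqrt g$ raised in \cite[Remark 1.3]{CMY} cannot hold with a constant independent of $S$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CDK}
R.~Carpenter, C.~Defant, and N.~Kravitz.
Sets with few subset sums.
arXiv:2605.05498, 2026.

\bibitem{CFP}
D.~Conlon, J.~Fox, and H.~T. Pham.
Homogeneous structures in subset sums and non-averaging sets.
arXiv:2311.01416, 2023.

\bibitem{CMY}
E.~Croot, J.~Mao, and C.~H. Yip.
Hilbert cubes in sets with arithmetic properties.
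arXiv:2603.14654, 2026.

\bibitem{DE15}
R.~Dietmann and C.~Elsholtz.
Hilbert cubes in arithmetic sets.
\emph{Rev. Mat. Iberoam.}, 31:1477--1498, 2015.

\bibitem{EH64}
P.~Erd\H os and H.~Heilbronn.
On the addition of residue classes mod $p$.
\emph{Acta Arith.}, 9:149--159, 1964.

\bibitem{KLMZ}
D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang.
Active classification with comparison queries.
arXiv:1704.03564, 2017.

\bibitem{NV11}
H.~Nguyen and V.~Vu.
Optimal inverse Littlewood--Offord theorems.
\emph{Adv. Math.}, 226:5298--5319, 2011.

\bibitem{S11}
T.~Schoen.
Arithmetic progressions in sums of subsets of sparse sets.
\emph{Acta Arith.}, 147:283--289, 2011.

\bibitem{SV06}
E.~Szemer\'edi and V.~Vu.
Long arithmetic progressions in sumsets: thresholds and bounds.
\emph{J. Amer. Math. Soc.}, 19:119--169, 2006.

\bibitem{TV06}
T.~Tao and V.~Vu.
\emph{Additive Combinatorics}.
Cambridge University Press, 2006.

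\bibitem{TV09}
T.~Tao and V.~Vu.
Inverse Littlewood--Offord theorems and the condition number of random discrete matrices.
\emph{Ann. of Math. (2)}, 169:595--632, 2009.

\end{thebibliography}

\end{document}
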